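\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\est}{\varnothing}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title[Intersective polynomials over function fields]%
  {A power saving for intersective polynomials \\ over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $h$ be a polynomial of degree $k$ over $\F_q[t]$ with a root modulo every
non-zero element of $\F_q[t]$, and suppose that the characteristic exceeds
$k$. We prove that a set of polynomials of degree less than $N$, no two of
which differ by a non-zero value of $h$, has size $O_{q,h}(q^{(1-c)N})$, where
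$c>0$ depends on $k$ only.
\end{abstract}

\maketitle

\section{Background and Motivation}

Furstenberg \cite{F} and S\'ark\"ozy \cite{S} proved that a set
$A\seq\{1,\dots,N\}$ with no two elements differing by a positive square has
size $o(N)$. By a theorem of Kamae and Mend\`es France \cite{KM}, the squares
can be replaced with the values of any non-zero polynomial having a root modulo
every positive integer. The bounds for squares were sharpened by Pintz,
Steiger, and Szemer\'edi \cite{PSS}, Bloom and Maynard \cite{BM}, and Green and
Sawhney \cite{GS}. General polynomials were treated by Lucier \cite{Lu}, Rice
\cite{R}, and Adajar et al.\ \cite{A}. Recent preprints of OpenAI give a power
saving, first for the squares \cite{O1} and then in general \cite{O2}.

The same problem can be posed in the ring $\F_q[t]$, where $q$ is a power of a
prime $p$. The role of an interval is played by the group $G_N$ of all
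polynomials of degree less than $N$. Call $h\in\F_q[t][x]$ \emph{intersective}
if it has a root modulo every non-zero element of $\F_q[t]$, and call a set
$A\seq\F_q[t]$ \emph{$h$-free} if $a-a'=h(x)$ has no solutions with
$x\in\F_q[t]$ and distinct $a,a'\in A$.

L\^e and Liu \cite{LL} estimated the size of $x^2$-free sets by the circle
method. Using the polynomial method, Green \cite{G} obtained a power saving for
$h=x^k$, and Li and Sauermann \cite{LS} extended it to all non-zero
$h\in\F_q[x]$ with $h(0)=0$. These proofs depend on $h$ having an actual root,
which puts non-zero entries on the diagonal of a matrix of small rank. An
intersective polynomial need not have one: for odd $q$, an example is
$(tx+1)(x^2-1-t)$. For intersective polynomials of degree less than $p$, the
work of L\^e, Liu, and Wooley \cite{LLW} shows that $h$-free subsets of $G_N$
have size $o(q^N)$. To our knowledge, it has remained open whether there is a
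power saving for this class. We show that there is.

Write $H(h)$ for the largest degree of a coefficient of $h$.

\begin{theorem}\label{t:main}
For every $k\ge2$ there is $c=c(k)>0$ with the following property. If $p>k$,
the polynomial $h\in\F_q[t][x]$ is intersective of degree $k$, and $A\seq G_N$
is $h$-free, then
  $$ |A|\le C\,q^{(1-c)N+H(h)}, $$
where $C$ depends only on $q$ and $k$.
\end{theorem}

Our value of $c$ is very small. Unlike the saving in \cite{G}, however, it does
not tend to zero as $q$ grows.

The condition $p>k$ cannot be weakened to $p\ge k$. To see this, let $p$ be
odd, put $\Phi(u):=u^p-(1+t)u$, and consider $h(x):=\Phi(1+tx)$. This
polynomial has a root in $\F_q[[t]]$ by Hensel's lemma, and the root $-1/t$ in
the completion of $\F_q[t]$ at any other prime, so it is intersective. Since
$\Phi$ is $\F_p$-linear and injective on $\F_q[t]$, some $\F_p$-linear
functional on $\F_q[t]$ is equal to $1$ at every value of $h$. Its kernel is an
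$h$-free subgroup of index $p$. Thus small characteristic calls for a different
hypothesis (see \cite{AB} for a discussion), and we do not treat it here.

The plan of the proof is taken from \cite{O1}: one lifts $A$ to a signed
function on a product of residue fields, evaluates a reflection positive form
at this function, and compares the results at different scales. In particular,
Lemma~\ref{l:law} is a variant of the construction in \cite{O1}, with a hexagon
in place of a permutation group and a general weight in place of the quadratic
residues. Lemma~\ref{l:chess} is the chessboard estimate of \cite{FILS}, and the
passage to auxiliary polynomials goes back to \cite{Lu}. In our setting the
leading coefficient of an element of $G_N$ can be treated as one more residue.
This removes the need for the ordering of intervals used in \cite{O1}, and it
makes $c$ independent of $q$. No result of \cite{O1,O2} is assumed below.

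Applying Theorem~\ref{t:main} to the largest color class gives the following.

\begin{corollary}
Let $h$, $c$, and $C$ be as in Theorem~\ref{t:main}. Every coloring of $G_N$
with fewer than $C^{-1}q^{cN-H(h)}$ colors has two distinct elements of the
same color whose difference is a value of $h$.
\end{corollary}

\section{Proof of Theorem~\ref{t:main}}

Throughout, the constants implied by $O$, $\ll$, and $\gg$ depend on $k$ only.
We assume that $N$ is large in terms of $q$ and $k$, and the rate of decay in
$o(N)$ depends only on $q$ and $k$. Averages and norms on a finite set refer to
the uniform probability measure, unless another measure is indicated.

We use Weil's bound \cite[Theorem~5.38]{LN}: if $\psi$ is a non-trivial
additive character of a finite field $\F$ of characteristic $p$, and
$f\in\F[y]$ has degree between $1$ and $k<p$, then
$|\E_y\psi(f(y))|\le(k-1)|\F|^{-1/2}$.

Let
  $$ V:=(\Z/6\Z)^{159},\quad d:=|V|,\quad
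                     v_0:=(0,\dots,0),\quad v_1:=(2,\dots,2). $$
A \emph{cut} of $V$ is given by an index $b\in[159]$ and a residue
$a\in\Z/6\Z$. Its positive half $V_+$ consists of the vertices with $b$th
coordinate in $\{a+1,a+2,a+3\}$. Its reflection $\theta$ acts on the $b$th
coordinate by $i\mapsto 2a+1-i$, and exchanges $V_+$ with $V\stm V_+$.

Let $\Gamma$ be a finite abelian group, and let $\mu$ be a measure on the set
$\Gamma^V$ of all labelings $z=(z_v)_{v\in V}$. We call $\mu$ \emph{invariant}
if it is preserved by adding the same element to all labels. We call it
\emph{reflection positive} if, for every cut, the matrix of its point masses,
with the rows indexed by $(z_v)_{v\in V_+}$ and the columns by
$(z_{\theta v})_{v\in V_+}$, is symmetric and positive semidefinite. Both
properties pass to product measures. For real functions $F_v$ on $\Gamma$ put
  $$ Z((F_v)):=\int\prod_{v\in V}F_v(z_v)\,d\mu(z), $$
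and write $Z(F)$ when all $F_v$ are equal to $F$.

\begin{lemma}\label{l:chess}
If $\mu$ is an invariant, reflection positive probability measure, then
  $$ |Z((F_v))|\le\max_{v\in V}Z(F_v). $$
Consequently, $Z(F)\le\max_iZ(F_i)$ whenever $F$ is a convex combination of
functions $F_i$; averaging $F$ over the cosets of a subgroup does not increase
$Z(F)$; and $Z(F)\ge(\E F)^d$.
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $|Z|$ over all assignments of the given functions to
the vertices, with repetitions allowed. We can assume that $M>0$. To
\emph{fold} an assignment onto a half of a cut is to keep it on this half, and
to replace it on the other half with the mirror image. A folded assignment has
$Z\ge0$. By the Cauchy--Schwarz inequality, the value of $Z^2$ at any
assignment is at most the product of the values of $Z$ at its two foldings.
Hence both foldings of an extremal assignment have $Z=M$.

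Folding successively onto $\{1,2,3\}$, $\{0,1,2\}$, and $\{5,0,1\}$ in the
$b$th coordinate makes an assignment independent of this coordinate. Doing so
for each $b$ in turn, we reach a constant assignment with $Z=M$. This proves
the first assertion. The second follows by multilinearity. The last two follow
from the second, since $Z$ takes the same value at all translates of $F$.
\end{proof}

\begin{lemma}\label{l:law}
There is $P=P(k)\ge10$ with the following property. Let $\Gamma$ be a finite
abelian group with $|\Gamma|\ge P$, and let
$\kappa\colon\Gamma\to\{0,1,\dots,k\}$ satisfy $\E\kappa\ge1/2$ and
$|\E\kappa\chi|\le2k|\Gamma|^{-1/2}$ for all non-trivial characters $\chi$.
Then there are invariant probability measures $\mu$ and $\mu^\circ$ on
$\Gamma^V$ such that
\begin{itemize}
\item[(i)] $\mu$ is reflection positive, and its construction commutes with
  isomorphisms of pairs $(\Gamma,\kappa)$;
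\item[(ii)] $\mu\ge(1-|\Gamma|^{-4})\mu^\circ$, and
  $\kappa(z_{v_1}-z_{v_0})>0$ on the support of $\mu^\circ$;
\item[(iii)] if $\mu'\in\{\mu,\mu^\circ\}$ and $v\in V$, the function $\phi$ on
  $\Gamma$ has mean zero, and the function $\Psi$ on $\Gamma^V$ does not depend
  on $z_v$, then
  $$ \Big|\int\phi(z_v)\Psi(z)\,d\mu'\Big|
              \le|\Gamma|^{-1/64}\,\|\phi\|_2\,\|\Psi\|_{L^2(\mu')}. $$
\end{itemize}
\end{lemma}

\begin{proof}
Write $\bar\kappa:=\E\kappa$ and $\delta:=|\Gamma|^{-1/16}$. Consider a
directed graph with $r=O(1)$ arcs, having no loops and at most one arc on each
pair of vertices. For independent uniform labels $y_u\in\Gamma$ we have
\begin{equation}\label{e:count}
  \E\prod_{u\to u'}\kappa(y_{u'}-y_u)=\bar\kappa^r+O(|\Gamma|^{-1/2}).
\end{equation}
Indeed, replace the factors with $\bar\kappa$ one at a time. Once all labels
other than $y_u$ and $y_{u'}$ are fixed, the remaining factors split into a
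bounded function of $y_u$ and a bounded function of $y_{u'}$, while the kernel
$\kappa(y_{u'}-y_u)-\bar\kappa$ has operator norm $O(|\Gamma|^{-1/2})$.

If the graph is bipartite, view the product in \eqref{e:count} as a kernel
$K(Y,Y')$ in the labelings $Y,Y'$ of its two sides. Then
\begin{equation}\label{e:op}
  \|K-\bar\kappa^r\|_{\rm op}\ll\delta^2.
\end{equation}
For the fourth power of this norm is at most
$\E\prod_{i,j\in\{1,2\}}(K(Y_i,Y'_j)-\bar\kappa^r)$, and when this is expanded
and \eqref{e:count} is applied to each term, the main terms cancel.

We now define the measures. For $i\in\Z/6\Z$ let $i^*:=i+2$ if $i$ is even, and
$i^*:=i-2$ if $i$ is odd. This map commutes with the reflections, and both
$i^*$ and $i^{**}$ differ from $i$. Given $T\seq[159]$, the \emph{address}
$u(v)$ of a vertex $v$ is obtained by deleting its coordinates indexed by $T$.
Draw an arc $u\to u'$ between two addresses if $u'_b=u_b^*$ for at least $80$
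indices $b\notin T$. There are no loops and, as $160>159$, no opposite arcs.

Choose uniformly and independently a list $(Y_{u,i})_{1\le i\le 3^{|T|}}$ of
elements of $\Gamma$ for every address $u$, and an index $j_v\in[3^{|T|}]$ for
every vertex $v$. Put
  $$ I_T(Y):=\prod_{u\to u'}\prod_{i,i'}\kappa(Y_{u',i'}-Y_{u,i}),\qquad
     W_T(j):=\prod_{\{v,w\}\colon j_v=j_w}2^{\,\omega(v,w)}. $$
Here $\omega(v,w)=0$ unless $v$ and $w$ differ in exactly one coordinate and
its index lies in $T$. In that case $\omega(v,w)$ is $2$, $0$, or $1$ according
as the difference is $\pm1$, $\pm2$, or $3$. Let $\mu_T$ be the distribution of
the labeling $z_v:=Y_{u(v),j_v}$, weighted by $I_T(Y)W_T(j)$.

The measure $\mu_T$ is invariant and has mass $O(1)$. It is preserved by the
reflections, because the arcs and $\omega$ are. By \eqref{e:count}, the mass of
$\mu_\est$ is $\gg1$. Define $\mu$ and $\mu^\circ$ by normalizing
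  $$ \sum_T\delta^{|T|}\mu_T \qquad\text{and}\qquad
                                     \sum_{|T|\le79}\delta^{|T|}\mu_T, $$
respectively. If $|T|\le79$, then $u(v_0)\to u(v_1)$ is an arc, and the other
terms have total mass $O(\delta^{80})=O(|\Gamma|^{-5})$. This gives (ii).

To prove (i), fix a cut with index $b$ and a real function $\Phi$ on
$\Gamma^{V_+}$, and let $Q_T$ be the value at $\Phi$ of the quadratic form
defined by $\mu_T$ and the cut. For a choice $j$ of the indices on $V_+$, write
$\Phi(Y,j)$ for the value of $\Phi$ at the resulting labeling of $V_+$, and let
$W_+(j)\ge1$ be the part of $W_T$ coming from the pairs within $V_+$.

Suppose that $b\in T$. Then $v$ and $\theta v$ have the same address, so
  $$ Q_T=\E_Y\,I_T(Y)\,\E_{j,j'}\,W_+(j)\Phi(Y,j)\,M(j,j')\,W_+(j')\Phi(Y,j'), $$
where
$\log_2M(j,j')=\sum_{v,w\in V_+}\omega(v,\theta w)\,1_{j_v=j'_w}$. The matrix
$(\omega(v,\theta w))_{v,w\in V_+}$ is a direct sum of copies of
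  $$ \begin{pmatrix}1&0&0\\0&1&0\\0&0&1\end{pmatrix}
                 +\begin{pmatrix}1&0&1\\0&0&0\\1&0&1\end{pmatrix}. $$
Accordingly, $M$ is the entrywise product of two matrices $M_1$ and $M_2$. The
matrix $M_1$ is a tensor power of the sum of the identity and the all-ones
matrix, so $M_1\succeq{\rm Id}$. The matrix $M_2$ is the entrywise exponential
of a Gram matrix, so it is positive semidefinite with diagonal entries at least
$1$. By the Schur product theorem $M\succeq{\rm Id}$, whence
  $$ Q_T\gg R_T:=\E_{Y,j}\,I_T(Y)\,\Phi(Y,j)^2. $$

Suppose now that $b\notin T$. Then the cut splits the addresses, and no pair
with $\omega\ne0$ crosses it. Let $Y$ denote the lists on the positive side,
let $I_+(Y)$ be the part of $I_T$ involving only these lists, and put
$\Theta(Y):=I_+(Y)\,\E_jW_+(j)\Phi(Y,j)$. We have
$Q_T=\E\,\Theta(Y)K(Y,Y')\Theta(Y')$, where $K$ collects the factors of $I_T$
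crossing the cut. A positive constant kernel makes a non-negative contribution,
so \eqref{e:op} gives
  $$ Q_T\ge-O(\delta^2)\,\E_{Y,j}\,I_+(Y)\,\Phi(Y,j)^2. $$
Concatenate each three lists on the positive side whose addresses differ only
in the $b$th coordinate. This yields a system of lists for $T\cup\{b\}$. Every
factor of $I_{T\cup\{b\}}$ occurs in $I_+$, so that $I_+\ll I_{T\cup\{b\}}$.
Also, each $j$ corresponds to one of the $O(1)$ choices of indices for
$T\cup\{b\}$, giving the same labeling of $V_+$. Therefore
$Q_T\ge-O(\delta^2)R_{T\cup\{b\}}$. For $P$ large it follows that
$Q_T+\delta Q_{T\cup\{b\}}\ge0$. Multiplying by $\delta^{|T|}$ and summing over
all $T\not\ni b$, we get (i).

Finally, we prove (iii). Let $z'$ denote the labels other than $z_v$. The
density of $\mu_\est$ is $I'(z')K(z',z_v)$, where $K$ collects the $r$ arcs at
$v$. Put $\bar K(z'):=\E_{z_v}K(z',z_v)$, and call $z'$ \emph{good} if
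$\bar K(z')\ge\bar\kappa^r/2$. This property is translation invariant, and by
\eqref{e:op} it fails for a proportion $O(\delta^4)$ of all $z'$.

Thus the part of $\mu'$ coming from the terms with $T\ne\est$, together with
the part of the term $T=\est$ where $z'$ is not good, is an invariant measure
of mass $O(\delta)$. Under it $z_v$ is uniformly distributed, so by
Cauchy--Schwarz it contributes
$O(\delta^{1/2})\|\phi\|_2\|\Psi\|_{L^2(\mu')}$ to the integral. By
\eqref{e:op} and $\E\phi=0$, the rest contributes
$O(\delta^2)\|\phi\|_2\|1_{\rm good}I'\Psi\|_2$, and
  $$ \|1_{\rm good}I'\Psi\|_2^2\ll\E\,I'\bar K|\Psi|^2
                                          \ll\|\Psi\|_{L^2(\mu')}^2. $$
Since $\delta^{1/2}=|\Gamma|^{-1/32}$, we obtain (iii) for $P$ large.
\end{proof}

We turn to the arithmetic. Set
  $$ \gamma:=\min\Big\{\frac1{64},\frac1{3k}\Big\},\qquad
     L:=\Big\lfloor\frac N{2^{k+8}k}\Big\rfloor,\qquad
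     J:=\Big\lfloor\frac{\gamma L}{8d}\Big\rfloor. $$

A \emph{place} is either a monic irreducible $\pi\in\F_q[t]$, or the infinite
place $\pi=1/t$, also denoted $\infty$, to which we assign degree $1$. Let
$O_\pi$ be the completion of $\F_q[t]$ at $\pi$ in the first case, and
$\F_q[[1/t]]$ in the second. The residue field $\F_\pi:=O_\pi/\pi O_\pi$ has
$|\pi|:=q^{\deg\pi}$ elements. A polynomial is intersective exactly when it has
a root in $O_\pi$ for each $\pi\ne\infty$. The degree of a finite set of places
is the sum of their degrees. There are $O(q^j)$ sets of degree at most $j$, and
a set of degree at most $N$ has $o(N)$ elements.

We embed $G_n$ into $\prod_\pi O_\pi$ by letting $u_\pi:=u$ for
$\pi\ne\infty$, and $u_\infty:=t^{1-n}u$. The residue of $u_\infty$ modulo
$t^{-j}$ records the top $j$ coefficients of $u$. Hence, by the Chinese
remainder theorem,
\begin{equation}\label{e:crt}
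  G_n\to\prod_\pi O_\pi/\pi^{j_\pi}O_\pi\quad\text{is onto whenever}\quad
                                              \sum_\pi j_\pi\deg\pi\le n.
\end{equation}
By a \emph{local character} we mean a continuous additive character
$\xi=\prod\xi_\pi$ of $\prod_\pi O_\pi$. If $j_\pi\ge0$ is least such that
$\xi_\pi$ is trivial on $\pi^{j_\pi}O_\pi$, we put
$\supp\xi:=\{\pi\colon j_\pi>0\}$ and $\deg\xi:=\sum j_\pi\deg\pi$. By
\eqref{e:crt}, distinct local characters of degree at most $n/2$ restrict to
distinct characters of $G_n$.

Let $X:=\prod_{\deg\pi\le L}\F_\pi$, and let $X_B:=\prod_{\pi\in B}\F_\pi$ for
a set $B$ of these places. We regard the characters of $X$ as local characters.
If $F$ is a function on $X$ and $z\in X_B$, then $F|_z$ denotes the function on
$X$ obtained from $F$ by setting the coordinates in $B$ equal to $z$. Clearly,
\begin{equation}\label{e:fix}
  \big\|F|_z\big\|_{2d}^{2d}\le q^{\deg B}\,\|F\|_{2d}^{2d}.
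\end{equation}
For $f\colon G_n\to[0,1]$ and $0\le j\le L$, define a real function on $X$ by
  $$ f^{[j]}:=\sum_{\xi\in\widehat X\colon\deg\xi\le j}\hat f(\xi)\,\xi,
     \qquad\text{where}\quad \hat f(\xi):=\E_{u\in G_n}f(u)\overline{\xi(u)}. $$
It has the same mean as $f$, but it can take negative values.

\begin{lemma}\label{l:moment}
If $N/2\le n\le N$, $f\colon G_n\to[0,1]$, and $j\le L$, then
$\|f^{[j]}\|_{2d}\le q^{o(N)}$.
\end{lemma}

\begin{proof}
For a real function $\Phi$ on $X$, let $\Phi_D$ be the part of its Fourier
expansion formed by the characters with support $D$. We first show that, for a
small absolute constant $\varepsilon>0$,
\begin{equation}\label{e:hyper}
  \Big\|\sum_D\varepsilon^{|D|}\Phi_D\Big\|_{2d}^{2d}
   \le\sum_B\E_{z\in X_B}\Big\|\sum_{D\supseteq B}\Phi_D|_z\Big\|_2^{2d}.
\end{equation}
This is a form of the hypercontractive inequality of \cite{KLLM}. If $a$ is a
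vector and $b$ a mean zero random vector in a Euclidean space, then Taylor's
formula gives
\begin{align*}
  \E\|a+\varepsilon b\|^{2d}
   &\le\|a\|^{2d}+O(\varepsilon^2)\big(\|a\|^{2d-2}\,\E\|b\|^2+\E\|b\|^{2d}\big)\\
   &\le\big(\E\|a+b\|^2\big)^d+\E\|b\|^{2d}.
\end{align*}
Now argue by induction on the number of coordinates. Write $\Phi=\Phi'+\Phi''$,
where $\Phi'$ is the average of $\Phi$ over the first coordinate. Fix this
coordinate, and apply the induction hypothesis to $\Phi'+\varepsilon\Phi''$.
Then average over the first coordinate, applying the last inequality to each
term. The two resulting summands are the terms of \eqref{e:hyper} in which $B$
omits, respectively contains, the first coordinate.

Let $F:=f^{[j]}$, let $w=o(N)$ be the largest size of a set of places of degree
at most $j$, and put $s_B(z):=\|\sum_{D\supseteq B}F_D|_z\|_2^2$. Applying
\eqref{e:hyper} with $\Phi_D=\varepsilon^{-|D|}F_D$ and using orthogonality, we
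get
  $$ \|F\|_{2d}^{2d}\le\varepsilon^{-2dw}\sum_B\E_z\,s_B(z)^d. $$
Only the sets $B$ with $\deg B\le j$ contribute. The function
$\sum_{D\supseteq B}F_D|_z$ is a combination of the characters $\xi$ with
support disjoint from $B$ and $\deg\xi\le j-\deg B$. The coefficient of such a
character is
  $$ \sum_{B'\seq B}(-1)^{|B\stm B'|}\,
     \E\big(f(u)\overline{\xi(u)}\ \big|\ u_\pi\equiv z_\pi
                                         \text{ for all }\pi\in B'\big). $$
By \eqref{e:crt}, these characters are orthonormal on each of the conditioning
sets. Bessel's inequality therefore gives $s_B(z)\le4^w$. On the other hand,
$\sum_B\E_zs_B(z)=\sum_D2^{|D|}\|F_D\|_2^2\le2^w$. Hence
$\|F\|_{2d}^{2d}\le(4/\varepsilon^2)^{dw}=q^{o(N)}$.
\end{proof}

Let $g\in\F_q[t][x]$ be an intersective polynomial of degree $k$, with leading
coefficient $a_k$, whose coefficients have no common factor. We call a triple
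$(g,n,A)$ \emph{admissible} if
  $$ H(g)\le L,\qquad N/2\le n\le N,\qquad n-1\equiv\deg a_k\pmod k, $$
and $A\seq G_n$ is $g$-free. We then write $n-1=\deg a_k+km$; note that
$m\ge2^{k+6}L$.

The polynomial $g$ maps $G_{m+1}$ into $G_n$. With the two groups embedded as
above, $g(x)_\pi=g_\pi(x_\pi)$, where $g_\pi:=g$ for $\pi\ne\infty$, and
$g_\infty(y):=t^{1-n}g(t^my)\in O_\infty[y]$. The reduction $\bar g_\pi$ of
$g_\pi$ modulo $\pi$ is never constant. For $\pi\ne\infty$ this is because it
is non-zero and has a root, while $\bar g_\infty(y)$ is $y^k$ times the top
coefficient of $a_k$. As $k<p$, the derivative $\bar g_\pi'$ is non-zero, and
it has fewer than $k$ roots. Thus the function
  $$ \kappa_\pi(z):=|\{y\in\F_\pi\colon\bar g_\pi(y)=z,\ \bar g_\pi'(y)\ne0\}| $$
is not identically zero. By Weil's bound it satisfies the hypotheses of
Lemma~\ref{l:law} if $|\pi|\ge P$.

The next lemma is a version of Weyl's inequality.

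\begin{lemma}\label{l:weyl}
Let $(g,n,A)$ be admissible, let $B$ be a set of places with $\deg B\le L$, and
let $S$ be the set of all $x\in G_{m+1}$ with given residues at the places of
$B$. If a character $\chi$ of $G_n$ satisfies
$|\E_{x\in S}\chi(g(x))|\ge q^{-3L}$, then $\chi$ is the restriction of a local
character of degree at most $2^{k+3}L$.
\end{lemma}

\begin{proof}
Write $\chi(u)=\psi(\res(\alpha u))$, where $\psi$ is a non-trivial character
of $\F_q$, $\alpha\in\F_q((1/t))$, and $\res$ is the coefficient of $t^{-1}$.
We have $S=x_0+QG_l$, where $Q$ is the product of the finite places in $B$, and
$l=m+1-\deg B>2^{k+5}L$. Put $\beta:=\alpha a_kQ^k$ and $M:=(k-1)l$, and let
$s$ be the rank of the bilinear form $\res(\beta zy)$ on $G_M\times G_l$.

Apply Weyl differencing $k-1$ times. Since $k!\ne0$ in $\F_q$, we find that the
product $y_1\dotsm y_{k-1}$ lies in the left kernel of this form for a
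proportion at least $q^{-3\cdot2^{k-1}L}$ of all
$(y_1,\dots,y_{k-1})\in G_l^{k-1}$. The product vanishes for a proportion at
most $kq^{-l}$, and by the divisor bound it takes any non-zero value at most
$q^{o(N)}$ times. Hence $s\le3\cdot2^{k-1}L+o(N)\le2^{k+1}L$.

The right kernel contains a non-zero $b$ with $\deg b\le s$. Thus
$\beta b=a+\eta$, where $a\in\F_q[t]$ and either $\eta=0$, or $\deg\eta=-w$
with $w>M$. In the latter case, the matrix
$(\res(\eta t^{i+j}))_{0\le i<M-s,\,0\le j<l}$ represents our form on
$bG_{M-s}\times G_l$, so its rank is at most $s$. Its entries vanish for
$i+j<w-1$, and are non-zero for $i+j=w-1$. Its rank is therefore at least
$M+l-s-w$, and so
  $$ w\ge kl-2s\ge n-1-(k+1)L-2s. $$

Now $\alpha=a/Q'+\eta/Q'$, where $Q':=ba_kQ^k$ has degree at most $s+(k+1)L$.
It follows that $\chi(u)$ depends only on the residue of $u$ modulo $Q'$ and on
the top $2s+(k+1)L+2$ coefficients of $u$. It remains to note that
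$3s+2(k+1)L+2\le2^{k+3}L$.
\end{proof}

We use this to imitate a product of local distributions by a signed weight on
the actual values of $g$.

\begin{proposition}\label{p:kernel}
Let $(g,n,A)$ be admissible, and let $B_0$ be a set of places with
$\deg B_0\le L$. Let $\nu=\prod\nu_\pi$ be a product probability measure on $X$
such that $\kappa_\pi>0$ on the support of each $\nu_\pi$. Suppose that
$|\int\xi_\pi\,d\nu_\pi|\ll|\pi|^{-\gamma}$ for all $\pi\notin B_0$ and all
non-trivial characters $\xi_\pi$ of $\F_\pi$. For a character $\chi$ of $G_n$,
put $\mathfrak m(\chi):=\int\xi\,d\nu$ if $\chi$ is the restriction of some
$\xi\in\widehat X$ with $\deg\xi\le L$, and $\mathfrak m(\chi):=0$ otherwise.
Then there is a function $\rho$ on $G_n$, supported on the non-zero values of
$g$, such that for all $\chi$,
  $$ \Big|\sum_{u\in G_n}\rho(u)\chi(u)-\mathfrak m(\chi)\Big|
                                      \le q^{-\gamma(L-\deg B_0)+o(N)}. $$
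\end{proposition}

\begin{proof}
For $\deg\pi\le L$, choose a probability density $w_\pi$ on $\F_\pi$ which
vanishes at the roots of $\bar g'_\pi$, and whose image under $\bar g_\pi$ is
$\nu_\pi$. Regard $w_\pi$ as a function on $O_\pi$, and put
  $$ W(x):=\sum_{\deg B\le L}\ \prod_{\pi\in B}(w_\pi(x_\pi)-1),\qquad
     \Sigma(\chi):=\E_{x\in G_{m+1}}W(x)\chi(g(x)). $$
Let $\rho(0):=0$, and $\rho(u):=q^{-m-1}\sum_{x\in G_{m+1}\colon g(x)=u}W(x)$
for $u\ne0$. Since $|W|\ll q^{2L}$ and $g$ has at most $k$ roots, we have
$\sum_u\rho(u)\chi(u)=\Sigma(\chi)+O(q^{-L})$.

Suppose that $\chi$ is not the restriction of a local character of degree at
most $2^{k+3}L$. Split $G_{m+1}$ according to the residues at $B$. By
Lemma~\ref{l:weyl}, the contribution of $B$ to $\Sigma(\chi)$ is at most
$2^{|B|}q^{-3L}\le q^{-2L}$ in absolute value. Thus $\Sigma(\chi)=O(q^{-L})$,
while $\mathfrak m(\chi)=0$.

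Otherwise $\chi$ is the restriction of a unique such character $\xi$; let
$j_\pi$ be its exponents. For $\pi\in\supp\xi$ put
  $$ \sigma_\pi:=\E_{y\in O_\pi}\xi_\pi(g_\pi(y)),\qquad
     \tau_\pi:=\E_{y\in O_\pi}w_\pi(y)\xi_\pi(g_\pi(y)), $$
with the convention that $\tau_\pi=0$ if $\deg\pi>L$. By \eqref{e:crt}, applied
to $G_{m+1}$, the contribution of each $B$ factors over the places. It vanishes
unless $B\seq\supp\xi$, and so
\begin{equation}\label{e:major}
  \Sigma(\chi)=\sum_{\substack{B\seq\supp\xi\\ \deg B\le L}}\
    \prod_{\pi\in B}(\tau_\pi-\sigma_\pi)\prod_{\pi\in\supp\xi\stm B}\sigma_\pi.
\end{equation}

If $j_\pi=1$, then $|\sigma_\pi|\ll|\pi|^{-1/2}$ by Weil's bound, and
$\tau_\pi=\int\xi_\pi\,d\nu_\pi$ provided that $\deg\pi\le L$. Let now
$j:=j_\pi\ge2$. Replacing $y$ with $y+\pi^{j-1}y'$ and averaging over $y'$
shows that $\tau_\pi=0$, because $g'_\pi$ is a unit on the support of $w_\pi$.
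Replacing $y$ with $y+\pi^{\lceil j/2\rceil}y'$ shows that $|\sigma_\pi|$ is at
most the measure of the set of those $y$ with
$\pi^{\lfloor j/2\rfloor}\mid g_\pi'(y)$. Since $g'_\pi$ is non-zero modulo
$\pi$, the valuation of $g_\pi'(y)$ is the sum of the valuations of $y-y_0$
over the integral roots $y_0$ of $g_\pi'$ in a splitting field. There are fewer
than $k$ such roots, so one of these valuations is at least
$\lfloor j/2\rfloor/k$. The set in question therefore has measure at most
$k|\pi|^{-j/(3k)}$. In all cases, $|\sigma_\pi|\ll|\pi|^{-\gamma j_\pi}$.

If $\deg\xi\le L$, then \eqref{e:major} gives
$\Sigma(\chi)=\prod\tau_\pi=\mathfrak m(\chi)$. If $\deg\xi>L$, then
$\mathfrak m(\chi)=0$ and
  $$ |\Sigma(\chi)|\le\prod_{\pi\in\supp\xi}(|\tau_\pi|+2|\sigma_\pi|)
          \le O(1)^{|\supp\xi|}\,q^{-\gamma(\deg\xi-\deg B_0)}. $$
This suffices, as $|\supp\xi|=o(N)$.
\end{proof}

Call a place \emph{large} if $|\pi|\ge P$, and \emph{small} otherwise. Let
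$B_*$ be the set of all small places, and put $\lambda:=q^{-\deg B_*}$. Since
$B_*$ is empty for $q\ge P$, we have $\lambda\gg1$.

Given an admissible triple, we define measures $\mu_\pi$ and $\mu^\circ_\pi$ on
$\F_\pi^V$ for $\deg\pi\le L$. For large $\pi$ they are obtained by applying
Lemma~\ref{l:law} to $\kappa_\pi$. For small $\pi$ we take $\mu_\pi$ uniform,
and let $\mu_\pi^\circ$ be the uniform measure conditioned on
$z_{v_1}-z_{v_0}$ being equal to one fixed element with $\kappa_\pi>0$. Let
$Z_g$ and $Z_g^\circ$ be the forms associated with the measures $\prod\mu_\pi$
and $\prod\mu_\pi^\circ$ on $X^V$. Lemma~\ref{l:chess} applies to $Z_g$.

Both forms are insensitive to characters of large degree. Precisely, suppose
that the functions $F_v$ and $F_v'$ have $L^{2d}$-norms at most $M$, and that
each $F_v-F'_v$ involves only characters of degree greater than $j$. Then
\begin{equation}\label{e:trunc}
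  |Z((F_v))-Z((F'_v))|\ll M^dq^{-\gamma j},\qquad Z\in\{Z_g,Z_g^\circ\}.
\end{equation}
To verify this, consider the conditional expectation of a function of $z_v$
given all other labels. This operator is a tensor product over the places. Each
factor preserves the constants and takes mean zero functions to mean zero
functions. On the latter it has norm at most $|\pi|^{-\gamma}$ if $\pi$ is
large, by Lemma~\ref{l:law}(iii), and at most $1$ otherwise. Hence the image of
$F_v-F_v'$ has $L^2$-norm $O(Mq^{-\gamma j})$. All labels being uniformly
distributed, H\"older's inequality bounds the $L^2$-norm of the product of the
other $d-1$ factors by $M^{d-1}$. Replacing the functions one at a time, we get
\eqref{e:trunc}.

\begin{proposition}\label{p:vanish}
If $(g,n,A)$ is admissible, then
$|Z_g^\circ(1_A^{[L]})|\le q^{-\gamma J+o(N)}$.
\end{proposition}

\begin{proof}
Let $f:=1_A$ and $F:=f^{[L]}$. By Lemma~\ref{l:moment} and \eqref{e:trunc}, at
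the cost of an error $q^{-\gamma J+o(N)}$ we can replace $F$ with $f^{[J]}$ at
all vertices other than $v_0$ and $v_1$. Expand these copies of $f^{[J]}$ into
characters. There are $O(q^{2dJ})$ terms, with coefficients at most $1$ in
absolute value.

Fix one term, with the characters $\xi_v$. Let $\zeta$ be their product and
$B_0$ the union of their supports, so that $\deg B_0\le dJ$. By invariance,
$z_{v_0}$ is uniform and independent of the differences $z_v-z_{v_0}$.
Condition on the coordinates of these differences at the places of $B_0$. Up to
a factor of modulus $1$, the integral becomes
  $$ I:=\E_{x\in X}\int\zeta(x)F(x)F(x+y)\,d\nu(y). $$
Here $\nu_\pi$ is a point mass for $\pi\in B_0$, and is the distribution of
$z_{v_1}-z_{v_0}$ under $\mu_\pi^\circ$ otherwise. By
Lemma~\ref{l:law}(ii,\,iii) and our choice of measures at the small places,
$\nu$ satisfies the hypotheses of Proposition~\ref{p:kernel}. Let
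$\mathfrak m$ and $\rho$ be as in that proposition.

We have
  $$ I=\sum_{\deg\xi\le L,\ \deg(\zeta\xi)\le L}
         \hat f(\xi)\,\hat f(\overline{\zeta\xi})\int\xi\,d\nu. $$
If $\deg(\zeta\xi)>L$, then $\supp\xi\stm B_0$ has degree greater than $L-dJ$,
whence $|\int\xi\,d\nu|\le q^{-\gamma(L-dJ)+o(N)}$. Moreover, summing over all
characters $\chi$ of $G_n$, Parseval's identity gives
$\sum_\chi|\hat f(\chi)\hat f(\overline{\zeta\chi})|\le1$. Thus, with an error
of at most $q^{-\gamma(L-dJ)+o(N)}$, we can replace $I$ first with
$\sum_\chi\hat f(\chi)\hat f(\overline{\zeta\chi})\mathfrak m(\chi)$, and then
with
  $$ \sum_\chi\hat f(\chi)\hat f(\overline{\zeta\chi})\sum_u\rho(u)\chi(u)
       =\sum_u\rho(u)\,\E_{x\in G_n}\zeta(x)f(x)f(x+u). $$
The last sum vanishes, since $A$ is $g$-free. All terms together therefore
contribute at most $q^{3dJ-\gamma L+o(N)}\le q^{-\gamma J+o(N)}$.
\end{proof}

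For an integer $0\le e\le3J$, say that an admissible triple has \emph{level
$e$} if $H(g)\le ke$ and $n\ge N-ke$. These inequalities imply $H(g)\le L$ and
$n\ge N/2$. Let $Y_e$ be the maximum of $Z_g(1_A^{[L]})$ over all admissible
triples of level $e$, or zero if there are none. By Lemma~\ref{l:moment} and
H\"older's inequality, $Y_e\le q^{o(N)}$.

\begin{proposition}\label{p:scale}
Let $(g,n,A)$ be an admissible triple of level $e$, let $B$ be a set of places
with $e+\deg B\le3J$, and let $z\in X_B$. Then
  $$ Z_g\big(1_A^{[L]}|_z\big)\le Y_{e+\deg B}+q^{-\gamma J+o(N)}. $$
\end{proposition}

\begin{proof}
Let $Q$ be the product of the finite places in $B$. Choose $r$ with
$\deg r<\deg Q$ which is congruent, modulo each $\pi\mid Q$, to a root of $g$
in $O_\pi$. Then $g(r+Qx)$ is intersective. Let $\Lambda$ be the monic greatest
common divisor of its coefficients, and put $\tilde g(x):=g(r+Qx)/\Lambda$.
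Clearly $Q\mid\Lambda$. Also $\Lambda\mid Q^k$, as the coefficients of $g(r+x)$
have no common factor. Let $\tilde n:=n-\deg\Lambda$ if $\infty\notin B$, and
$\tilde n:=n-\deg\Lambda-k$ if $\infty\in B$.

The set $S$ of all $u\in G_n$ with the residues $z$ at $B$ is a disjoint union
of cosets $u_i+\Lambda G_{\tilde n}$. Each of the sets
  $$ A_i:=\{u\in G_{\tilde n}\colon u_i+\Lambda u\in A\} $$
is $\tilde g$-free. The leading coefficient of $\tilde g$ is $a_kQ^k/\Lambda$,
and we have $H(\tilde g)\le H(g)+k\deg B$ and $\tilde n\ge n-k\deg B$. Hence
$(\tilde g,\tilde n,A_i)$ is an admissible triple of level $e+\deg B$.

At a place $\pi\notin B$, the map $u\mapsto u_i+\Lambda u$ induces an affine
bijection of $\F_\pi$. Its linear part is multiplication by $\Lambda$ if
$\pi\ne\infty$, and the identity if $\pi=\infty$. In both cases the linear part
carries the function $\kappa_\pi$ of $\tilde g$ to that of $g$. By
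Lemma~\ref{l:law}(i) and invariance, the bijection carries the measure
$\mu_\pi$ of $\tilde g$ to that of $g$; for small $\pi$ this is trivial.

Let $\phi_i\colon X\to X$ act by these bijections outside $B$, and trivially at
$B$. Let $\Phi_i$ be the average of $1_{A_i}^{[L]}$ over the coordinates in
$B$. By Lemma~\ref{l:chess},
  $$ Z_g(\Phi_i\circ\phi_i^{-1})=Z_{\tilde g}(\Phi_i)
           \le Z_{\tilde g}\big(1_{A_i}^{[L]}\big)\le Y_{e+\deg B}, $$
and so $\Phi:=\E_i\,\Phi_i\circ\phi_i^{-1}$ satisfies
$Z_g(\Phi)\le Y_{e+\deg B}$.

Neither $\Phi$ nor $1_A^{[L]}|_z$ depends on the coordinates in $B$. If
$\supp\xi$ is disjoint from $B$ and $\deg\xi\le L-\deg B$, then both functions
have the Fourier coefficient $\E_{u\in S}1_A(u)\overline{\xi(u)}$ at $\xi$. By
Lemma~\ref{l:moment}, \eqref{e:fix}, and \eqref{e:trunc}, the values of $Z_g$
at these two functions differ by at most
$q^{3J/2-\gamma(L-3J)+o(N)}\le q^{-\gamma J+o(N)}$.
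\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider an admissible triple of level $e\le J$, and let $F:=1_A^{[L]}$. For
large $\pi$, Lemma~\ref{l:law}(ii) lets us write
$(1-|\pi|^{-4})\mu_\pi^\circ=\mu_\pi-\varepsilon_\pi$, where $\varepsilon_\pi$
is a non-negative measure of mass $|\pi|^{-4}$. Multiplying over the large
places of degree at most $L$, we get
\begin{equation}\label{e:ie}
  \prod_\pi\mu_\pi=\prod_\pi(1-|\pi|^{-4})\mu_\pi^\circ
     -\sum_{B\ne\est}(-1)^{|B|}\prod_{\pi\in B}\varepsilon_\pi
                                           \prod_{\pi\notin B}\mu_\pi.
\end{equation}
The product of the measures $\mu_\pi$ over the small places is
$\lambda\prod_{\pi\in B_*}\mu_\pi^\circ$ plus a non-negative measure of mass
$1-\lambda$. Split $Z_g(F)$ accordingly, and substitute \eqref{e:ie} into the
first part.

If all labels are fixed at the places of a set $B$, and we integrate against
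the measures $\mu_\pi$ at the other places, then by Lemma~\ref{l:chess} the
result is at most $M(B):=\max_{z\in X_B}Z_g(F|_z)$ in absolute value. Hence
  $$ Z_g(F)\le|Z_g^\circ(F)|+(1-\lambda)M(B_*)
                    +\lambda\sum_{B\ne\est}q^{-4\deg B}M(B_*\cup B), $$
the sum extending over sets of large places. By \eqref{e:fix} and
Lemma~\ref{l:moment} we have $M(B_*\cup B)\le q^{\deg B+o(N)}$, so the sets
with $\deg B>J$ contribute at most $q^{-J+o(N)}$. Since there are at most
$2q^j$ places of degree $j$, and $P\ge10$, we also have
\begin{equation}\label{e:half}
  \sum_{B\ne\est}q^{-3\deg B}\le\prod_{|\pi|\ge P}(1+|\pi|^{-3})-1\le\frac12.
\end{equation}
Writing $e_*:=\deg B_*$ and applying Propositions~\ref{p:vanish}
and~\ref{p:scale}, we conclude that for all $e\le J$,
\begin{equation}\label{e:rec}
  Y_e\le(1-\lambda)Y_{e+e_*}
    +\lambda\sum_{0<\deg B\le J}q^{-4\deg B}\,Y_{e+e_*+\deg B}
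    +q^{-\gamma J+o(N)}.
\end{equation}

As $q^{-e_*}=\lambda\gg1$, there is $a\in(0,\gamma]$, depending only on $k$,
such that $q^{ae_*}(1-\lambda/2)\le1-\lambda/4$. Let
  $$ U:=\max_{0\le e\le3J}q^{-ae}\,Y_e. $$
If the maximum is attained at some $e>J$, then $U\le q^{-aJ+o(N)}$. If it is
attained at some $e\le J$, then \eqref{e:half} and \eqref{e:rec} give
$U\le(1-\lambda/4)U+q^{-\gamma J+o(N)}$. In either case,
\begin{equation}\label{e:final}
  Y_e\le q^{a(e-J)+o(N)},\qquad 0\le e\le3J.
\end{equation}

Now let $h$ and $A$ be as in the theorem, and put
$c:=a\gamma/(2^{k+12}kd^2)$, so that $aJ/d=2cN+O(1)$. We can assume that
$H(h)<cN$, the assertion being trivial otherwise; then $H(h)+1\le3J$. Let
$\Lambda$ be the greatest common divisor of the coefficients of $h$, and let
$g:=h/\Lambda$. Choose $n$ with $N-\deg\Lambda-k<n\le N-\deg\Lambda$ so that
$n-1$ is congruent modulo $k$ to the degree of the leading coefficient of $g$.

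Some coset $u_0+\Lambda G_n\seq G_N$ meets $A$ with density at least
$|A|/q^N$. With $A':=\{u\in G_n\colon u_0+\Lambda u\in A\}$, the triple
$(g,n,A')$ is admissible of level $H(h)+1$. By Lemma~\ref{l:chess} and
\eqref{e:final},
  $$ \big(|A|/q^N\big)^d\le Z_g\big(1_{A'}^{[L]}\big)\le Y_{H(h)+1}
                                           \le q^{aH(h)-aJ+o(N)}. $$
Thus $|A|\le q^{(1-2c)N+H(h)+o(N)}$. This proves the theorem for $N$ large in
terms of $q$ and $k$, and the remaining values of $N$ are covered by the choice
of $C$.
\end{proof}

\end{document}
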